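\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cs}{\widehat{\mathbb{C}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\smallskip\noindent}
\numberwithin{equation}{section}

\begin{document}

\title[Strong field asymptotics for the Pauli operator]{Strong field asymptotics for the number of bound states of the Pauli operator in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of negative eigenvalues of the two-dimensional Pauli operator to leading order in the field strength, at every coupling from the weak coupling limit up to the semiclassical scale. The local magnetic Weyl formula is in general false for this number. The correct coefficient is found by sweeping the flux onto the support of the potential, through an obstacle problem, and counting the part that lands on the attractive region. Field and potential need only be bounded and decaying. Both may change sign, provided that no swept flux lands where the attractive and repulsive regions meet.
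\end{abstract}

\maketitle

\section{Introduction and Main results}

\subsection{Introduction}

Let $A$ be a vector potential on $\R^2$ whose field $B=\operatorname{curl}A$ is integrable, and let $\alpha=\frac1{2\pi}\int B\dd x$ be the normalized flux. The Pauli operator
\[
P(A)=\begin{pmatrix}P_+(A)&0\\0&P_-(A)\end{pmatrix},\qquad P_\pm(A)=(i\nabla+A)^2\pm B,
\]
is non-negative on $L^2(\R^2;\C^2)$. By the Aharonov--Casher theorem \cite{AC}, its kernel has dimension $|\alpha|+O(1)$. An electric potential $V$ can turn zero modes into bound states, and we ask how many bound states there are. We introduce a field strength $t>0$ and a coupling $\eps>0$. For $E\ge0$, let $N(t,\eps,E)$ be the number of eigenvalues below $-E$, with multiplicity, of
\[
P(tA)-\eps V .
\]

The problem has been approached from two sides. The first is the weak coupling limit $\eps\searrow0$ at a fixed field. Weidl \cite{W} showed that for $V\ge0$ each zero mode and each virtual bound state produces one negative eigenvalue, so that
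\begin{equation}\label{eq:weak}
N(t,\eps,0)=t|\alpha|+O(1)\qquad\text{for sufficiently small }\eps.
\end{equation}
Frank, Morozov and Vugalter \cite{FMV} computed the asymptotics of these eigenvalues for radial $B$ and $V$. Baur \cite{B} removed the symmetry assumption, using resolvent expansions of Kova\v{r}\'ik \cite{K}. These results do not say how small $\eps$ has to be when the field is strong. For $V$ of indefinite sign, the count is governed by the signature of the matrix of $V$ between the bounded zero modes \cite{W,B}, and the size of this matrix grows with the flux. The Lieb--Thirring and Cwikel--Lieb--Rozenblum type bounds of \cite{FK,BK} hold at all couplings, but they do not identify the growth in $t$.

The second approach is semiclassical. Put
\[
\Lambda_1(b,u)=\frac{|b|}{2\pi}\,\#\{k\ge1: 2k|b|<u\}\quad(b\ne0),\qquad \Lambda_1(0,u)=\frac{u_+}{4\pi}.
\]
Counting Landau levels at each point gives the magnetic Weyl formula
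\begin{equation}\label{eq:local}
\frac{N}{t}\approx\frac1{2\pi}\int_{\{V>0\}}|B|\dd x+2\int_{\R^2}\Lambda_1\Big(B,\frac{\eps}{t}V\Big)\dd x .
\end{equation}
Formulas of this type, in two and three dimensions, are known for Riesz means and for eigenvalues that stay away from the threshold. See Lieb, Solovej and Yngvason \cite{LSY}, Erd\H{o}s and Solovej \cite{ES}, Sobolev \cite{S}, Raikov \cite{R}, and Balinsky, Evans and Lewis \cite{BEL}. Elton \cite{E} counted the approximate zero modes on a region.

At the threshold $E=0$, the two approaches disagree. Suppose that $B\ge0$ and $V\ge0$ have disjoint supports and that $\eps=o(t)$. Then \eqref{eq:local} predicts $o(t)$ bound states, while \eqref{eq:weak} and monotonicity in $\eps$ give at least $t\alpha+O(1)$.

We find the law that replaces both formulas. The measure $|B|\dd x$ in the first term of \eqref{eq:local} has to be replaced by a measure that depends non-locally on $B$ and on the set $\{V\neq0\}$. We call it the swept flux. For $B\ge0$ it is the classical balayage of the flux onto the support of $V$. In general it changes with the coupling on the scale $\eps=e^{-2\tau t}$, and this describes the transition from \eqref{eq:weak} to fixed coupling. To our knowledge, the asymptotics of $N(t,\eps,0)$ were not known even for $\eps=1$ and $B,V\in C_c^\infty$.

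The closest earlier work is by Hitrik, Sj\"ostrand and Vogel \cite{HSV}. They count the exponentially small singular values of a weighted $\dbar$-operator on a compact surface, by comparing the weight with upper and lower bound weights that come from a double obstacle problem. In our terms, this is the case of smooth data, an everywhere positive potential and exponentially small coupling. We use their idea of changing the weight. For holomorphic sections, the use of such envelopes goes back to Berman \cite{Be}, and Finski \cite{F} used envelopes over measurable sets to study Toeplitz operators with non-negative symbols. Non-local effects in related counting problems were observed by Pushnitski and Rozenblum \cite{PR} for sign-changing Toeplitz symbols, and by Fournais and Kachmar \cite{FoK} for mixed boundary conditions on a strip and an annulus.

Three new difficulties arise here. At fixed coupling the two obstacles touch, so that no exponential margin is available. The potential may change sign. Finally, for a general potential the new weight has a singular measure as its Laplacian, so we need a Weyl law with the sharp constant for such fields.

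In the rest of this section we define the swept flux and state the results. Section \ref{sec:prelim} contains the Weyl law for singular fields and the facts we need about obstacle problems. The main results are proved in Section \ref{sec:proofs}. The appendix gives an explicit formula for radial fields.

\subsection{Gauge and swept flux}\label{sec:swept}

Let $B$ and $V$ satisfy Assumption \ref{ass} below. We identify $\R^2$ with $\C$, write $\Cs$ for the Riemann sphere and put
\[
\gamma(x)=(1+|x|^2)^{-2}.
\]
Then $\gamma\dd x$ is a multiple of the area measure of $\Cs$. The space $H^1(\Cs)$ consists of the real functions with $\int(|\nabla w|^2+\gamma w^2)\dd x<\infty$.

Let $u_0\in C^1(\Cs)$ be the solution of $B+\Delta u_0=2\alpha\gamma$ with $\max u_0=-1$, and put $\tau_0=-\min u_0$. The function $\varphi=\frac\alpha2\log(1+|x|^2)-u_0$ satisfies $\Delta\varphi=B$, and we use the gauge $A=(-\partial_2\varphi,\partial_1\varphi)$. For a real weight $\Phi$, let
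\[
Q_\Phi[f]=4\int|\dbar f|^2e^{-2\Phi}\dd x .
\]
The quadratic form of $P_-(tA)-\eps V+E$, evaluated at $e^{-t\varphi}f$, is
\begin{equation}\label{eq:form}
q[f]=Q_{t\varphi}[f]-\int(\eps V-E)|f|^2e^{-2t\varphi}\dd x .
\end{equation}
By cutting off and mollifying, one sees that the functions $f\in C_c^\infty(\R^2)$ form a core, and that the form domain contains every $f$ for which $fe^{-t\varphi}$ and $(\dbar f)e^{-t\varphi}$ lie in $L^2$. Complex conjugation turns $P_+(tA)$ into $P_-(-tA)$.

Let $S_\pm=\{\pm V>0\}$ and $S=S_+\cup S_-$. Let $K_\pm\subset\Cs$ be the essential support of $V_\pm=\max\{\pm V,0\}$, and let $K=K_+\cup K_-$. For $\tau\in[0,\infty)$ and $\sigma\in(0,\infty]$, we consider the obstacle problem
\begin{equation}\label{eq:obstacle}
\text{minimize}\quad J(w)=\int\Big(\frac12|\nabla w|^2-Bw\Big)\dd x\quad\text{subject to}\quad -\tau\le w\le\sigma,\quad w\le0\text{ a.e.\ on }S,
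\end{equation}
over $w\in H^1(\Cs)$. We show in Section \ref{sec:obstacle} that a minimizer $w$ exists, that it has an upper semicontinuous representative, and that $\nu=B+\Delta w$ is a finite signed measure. Let $\mu[B]$ be the restriction of its positive part $\nu_+$ to $\{w\le0\}$. The \emph{swept flux} is
\[
\mu_{\tau,\sigma}=\mu[B]+\mu[-B].
\]
It is a positive measure supported in $K$, and it depends on $V$ only through the set $S$. It is independent of $\tau$ for $\tau\ge\tau_0$, and this defines $\mu_{\infty,\sigma}$.

To motivate \eqref{eq:obstacle}, think of $e^{tw}$ as the modulus of a local zero mode that has size one on $S$. The mode can be cut off where $w<-\tau$, at a kinetic cost below $\eps=e^{-2\tau t}$. Its binding energy is smaller than $\eps e^{-2\sigma t}$ if $w$ exceeds $\sigma$ somewhere.

\subsection{Main results}

We impose no regularity and no sign condition on the field or the potential.

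\begin{assumption}\label{ass}
The functions $B,V:\R^2\to\R$ are measurable and satisfy $|B|+|V|\lesssim(1+|x|^2)^{-2}$. Moreover, $V>0$ on a set of positive measure.
\end{assumption}

This covers all the fields and potentials admitted in \cite{B}. In the next theorem, $t$ may tend to infinity along any sequence, and $u+0$ denotes a limit from the right.

\begin{theorem}[number of bound states]\label{thm:main}
Let Assumption \ref{ass} hold. Let $\eps=\eps(t)>0$ and $E=E(t)\ge0$ satisfy, as $t\to\infty$,
\[
\frac{(\log\eps)_-}{2t}\to\tau\in[0,\infty],\qquad \frac{\log(\eps/E)}{2t}\to\sigma\in(0,\infty],\qquad \frac\eps t\to\kappa\in[0,\infty),
\]
where $\sigma=\infty$ if $E=0$. Then
\begin{align}
\limsup_{t\to\infty}\frac{N(t,\eps,E)}t&\le\frac1{2\pi}\mu_{\tau,\sigma}(K_+)+2\int\Lambda_1(B,\kappa V+0)\dd x,\label{eq:upper}\\
\liminf_{t\to\infty}\frac{N(t,\eps,E)}t&\ge\frac1{2\pi}\mu_{\tau,\sigma}(K_+\setminus K_-)+2\int\Lambda_1(B,\kappa V)\dd x.\label{eq:lower}
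\end{align}
In particular, if $\mu_{\tau,\sigma}(K_+\cap K_-)=0$ and the sets $\{\kappa V=2k|B|>0\}$, $k\ge1$, have measure zero, then
\begin{equation}\label{eq:law}
\lim_{t\to\infty}\frac{N(t,\eps,E)}t=\frac1{2\pi}\mu_{\tau,\sigma}(K_+)+2\int\Lambda_1(B,\kappa V)\dd x .
\end{equation}
\end{theorem}

The second condition for \eqref{eq:law} holds for $\kappa=0$, and it fails for at most countably many $\kappa$. The first condition holds for every $V\ge0$. It also holds whenever $K_+\cap K_-$ is a Lebesgue null set which, apart from countably many points, lies in an open set where $V\ne0$ almost everywhere (Lemma \ref{lem:mu}). Thus nodal lines may run through the support of $V$ and end on its boundary.

For non-negative potentials, the limit is the unsigned flux through two coincidence sets.

\begin{corollary}[non-negative potential]\label{cor:V}
Let Assumption \ref{ass} hold with $V\ge0$. Let $\eps=o(t)$ and $(\log\eps)_-/2t\to\tau<\infty$. Let $w$ and $w'$ solve \eqref{eq:obstacle} with $\sigma=\infty$ for the fields $B$ and $-B$, respectively. Then
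\[
\lim_{t\to\infty}\frac{N(t,\eps,0)}t=\frac1{2\pi}\int_{\{w=-\tau\}}B_-\dd x+\frac1{2\pi}\int_{\{w'=-\tau\}}B_+\dd x .
\]
For $\tau\ge\tau_0$, the limit equals $|\alpha|$.
\end{corollary}

For non-negative fields, the limit does not depend on the coupling as long as $\eps=o(t)$. Let $\omega(y,\cdot)$ be the harmonic measure of $\Cs\setminus K$ at $y$, with $\omega(y,\cdot)=\delta_y$ for $y\in K$.

\begin{corollary}[non-negative field]\label{cor:B}
Let Assumption \ref{ass} hold with $B\ge0$. Suppose that $K$ is the closure of a bounded Lipschitz open set, that $V\ne0$ a.e.\ in $K$, and that $K_+\cap K_-$ is a null set which meets $\partial K$ in at most countably many points. Then, for any $\eps(t)>0$ with $\eps=o(t)$,
\[
\lim_{t\to\infty}\frac{N(t,\eps,0)}t=\frac1{2\pi}\int_{\R^2}B(y)\,\omega(y,K_+)\dd y .
\]
\end{corollary}

So the flux at $y$ is counted with the probability that Brownian motion started at $y$ first meets the support of $V$ in its attractive part. We close this section with some remarks.

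Fixed coupling corresponds to $\tau=\kappa=0$. The semiclassical operator $h^2P(mh^{-1}A)-V$, with $m$ the strength of the field, corresponds to $t=m/h$ and $\eps=h^{-2}$. For $h\to0$, the theorem therefore covers the regimes $mh\to1/\kappa\in(0,\infty]$. There the Weyl formula \eqref{eq:local} misses a term of leading order as soon as $\mu_{0,\infty}(K_+\setminus K_-)>\int_{S_+}|B|\dd x$.

The case $\tau=\infty$ allows $\eps(t)$ to be arbitrarily small. Since $N(t,\eps,0)$ is monotone in $\eps$, we obtain
\[
\lim_{t\to\infty}\frac1t\lim_{\eps\searrow0}N(t,\eps,0)=\frac1{2\pi}\mu_{\infty,\infty}(K_+)\qquad\text{if }\mu_{\infty,\infty}(K_+\cap K_-)=0 .
\]
This gives the number of weakly coupled eigenvalues of a sign-indefinite potential at large flux. Finite values of $\sigma$ give the distribution of the binding energies on the exponential scale.

The two spin components are treated separately, so they may carry different potentials. We obtain no remainder estimate, and we leave open what happens to swept flux that lands on $K_+\cap K_-$.

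\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Notation}

We write $a\lesssim b$ if $a\le Cb$ with a constant $C$. The letters $c,C$ denote positive constants that do not depend on $t$. The disc of radius $R$ about the origin is $D_R$, and $\Sigma_L$ is the open square of side $L$ centred at the origin. The Lebesgue decomposition of a measure is written $\beta=\beta_a\dd x+\beta_s$. For $\nu=b+\Delta w$ and $v\in H^1(\Cs)$, we put $\langle\nu,v\rangle=\int(bv-\nabla w\cdot\nabla v)\dd x$.

The integrated density of states of $P_-$ with constant field $b$ is
\[
\Lambda(b,u)=\frac{b_+}{2\pi}+\Lambda_1(b,u)\quad(u>0),\qquad\Lambda(b,u)=0\quad(u\le0).
\]
It is left-continuous in $u$, and $\Lambda(b,u+0)\le b_+/2\pi+u_+/4\pi$.

For real smooth $\chi_j$ with $\sum\chi_j^2=1$, we have the localization formula
\begin{equation}\label{eq:ims}
Q_\Phi[f]=\sum_jQ_\Phi[\chi_jf]-\int\sum_j|\nabla\chi_j|^2|f|^2e^{-2\Phi}\dd x .
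\end{equation}

\subsection{Known results}

We use the following three theorems.

\begin{theorem}[Thm.~3.1 \cite{CdV}]\label{thm:cdv}
Let $N_L(b,u)$ be the number of eigenvalues below $u$ of $P_-$ with constant field $b$ on $\Sigma_L$, with Dirichlet conditions. Then
\[
N_L(b,u)\le L^2\Lambda(b,u+0),\qquad\liminf_{L\to\infty}L^{-2}N_L(b,u)\ge\Lambda(b,u).
\]
\end{theorem}

\begin{theorem}[Thm.~2.2.1$'$ \cite{H}]\label{thm:hor}
Let $\Omega\subset\C$ be open. Let $\Phi$ be locally bounded and satisfy $\Delta\Phi\ge\rho$ in $\Omega$, where $\rho>0$ is continuous. Then for each $g\in C_c^\infty(\Omega)$ there is a holomorphic function $f$ on $\Omega$ with
\[
\int_\Omega|g-f|^2e^{-2\Phi}\dd x\le2\int_\Omega\rho^{-1}|\dbar g|^2e^{-2\Phi}\dd x .
\]
\end{theorem}

\begin{theorem}[Thm.~1.1 \cite{APR}]\label{thm:apr}
If $w\in L^1_{\rm loc}$ and $\Delta w$ is a locally finite measure, then $(\Delta w)_a=0$ almost everywhere on each level set of $w$.
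\end{theorem}

\subsection{A Weyl law for singular fields}

We begin with a bound in which the positive part of the field enters only through its flux, with the sharp constant.

\begin{lemma}\label{lem:crude}
Let $\Sigma$ be an open square of side $s$ and let $b,\lambda\ge0$. Let $\Phi\in L^1(\Sigma)$ be such that $\beta=\Delta\Phi$ is a measure with $\beta\ge-b$. Let $\mathcal L\subset C_c^\infty(\Sigma)$ be a finite-dimensional space such that $\Phi$ is bounded near the supports of its elements and $Q_\Phi[f]<\lambda\int|f|^2e^{-2\Phi}\dd x$ for $0\ne f\in\mathcal L$. Then, with a universal constant $C$,
\[
\dim\mathcal L\le\frac{\beta_+(\Sigma)}{2\pi}+C\big(1+(\lambda+b)s^2\big).
\]
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\Sigma)$ with $0\le\chi\le1$ and $\chi=1$ on a subsquare whose interior contains the supports. The strict inequality on $\mathcal L$ survives a sufficiently fine mollification of $\Phi$. The mollified field $\beta'$ satisfies $\chi\beta'\ge-b$ and $\int\chi\beta'\dd x\le\beta_+(\Sigma)$.

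Add to $\chi\beta'$ a non-negative bump supported away from $\operatorname{supp}\chi$, so that the resulting field $\tilde\beta$ has an integer normalized flux $m\le\beta_+(\Sigma)/2\pi+1$. Regard $\Sigma$ as a torus. Then $\tilde\beta$ is the curvature of a line bundle. Let $\tilde H$ be its magnetic Laplacian and $\tilde P_\pm=\tilde H\pm\tilde\beta$. After a gauge transformation on the subsquare, $\mathcal L$ is a trial space for $\tilde P_-$.

The operators $\tilde P_\pm$ have the same non-zero eigenvalues, and the index theorem gives $\dim\ker\tilde P_--\dim\ker\tilde P_+=m$. Moreover, $\tilde P_+\ge\tilde H-b$. Hence $\dim\mathcal L$ is at most $m$ plus the number of eigenvalues of $\tilde H$ below $\lambda'=\lambda+b$. By the diamagnetic inequality, this number is at most
\[
e\operatorname{Tr}e^{-\tilde H/\lambda'}\le e\operatorname{Tr}e^{\Delta/\lambda'}\le C(1+\lambda's^2).\qedhere
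\]
\end{proof}

Now let $\Phi=\varphi+w$, where $w\in H^1(\Cs)$ is bounded. Suppose that $\beta=B+\Delta w$ is a measure on $\Cs$ with $\beta\ge-C\gamma$. It is finite, it has no atoms because $w$ is bounded, and $\beta_s\ge0$. For $\Omega\subset\R^2$ open and $W$ bounded, let $n_t(\Omega,W)$ be the maximal dimension of a subspace of $C_c^\infty(\Omega)$ on which
\[
Q_{t\Phi}[f]<t\int W|f|^2e^{-2t\Phi}\dd x\qquad(f\ne0).
\]
The next lemma extends the Weyl law of Colin de Verdi\`ere \cite{CdV} and Demailly \cite{D} to this setting.

\begin{lemma}\label{lem:weyl}
If $|W|\lesssim\gamma$, then
\begin{align}
\liminf_{t\to\infty}\frac{n_t(\Omega,W)}t&\ge\int_\Omega\Lambda(\beta_a,W)\dd x,\label{eq:weyl-low}\\
\limsup_{t\to\infty}\frac{n_t(\R^2,W)}t&\le\int_{\R^2}\Lambda(\beta_a,W+0)\dd x+\frac{\beta_s(\R^2)}{2\pi}.\label{eq:weyl-up}
\end{align}
\end{lemma}

\begin{proof}
Write $n_t(x,L,W)=n_t(x+t^{-1/2}\Sigma_L,W)$. This is a lower semicontinuous function of $x$.

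\step{Step 1: Blow-up at a Lebesgue point}
We claim that for almost every $x$ and all $L>0$, $\delta\ge0$,
\begin{equation}\label{eq:blow}
\begin{aligned}
\liminf_{t\to\infty}n_t(x,L,W)&\ge N_L(\beta_a(x),W(x)),\\
\limsup_{t\to\infty}n_t(x,L,W+\delta)&\le L^2\Lambda(\beta_a(x),W(x)+\delta+0).
\end{aligned}
\end{equation}
Let $x$ be a Lebesgue point of $\beta$ and $W$, and put $b=\beta_a(x)$. Rescale the square to $\Sigma_L$. The rescaled $W$ tends to $W(x)$ in every $L^p$, $p<\infty$. The Laplacian $\beta^t$ of $y\mapsto t\Phi(x+t^{-1/2}y)$ tends to $b\dd y$ in total variation on $\Sigma_L$.

Let $r_t$ be the logarithmic potential of $(\beta^t-b)\one_{\Sigma_L}$, and let $m$ be the total variation of this measure. By Jensen's inequality,
\[
\int_{\Sigma_L}e^{p|r_t|}\dd y\le\sup_{y'\in\Sigma_L}\int_{\Sigma_L}\exp\Big(\frac{pm}{2\pi}\big|\log|y-y'|\big|\Big)\dd y\to L^2 .
\]
Hence $e^{\pm r_t}\to1$ in every $L^p(\Sigma_L)$, $p<\infty$. The rescaled weight equals $b|y|^2/4+r_t$ plus a harmonic function, and the latter is removed by multiplying $f$ with a zero-free holomorphic function. The forms now converge on each fixed finite-dimensional subspace of $C_c^\infty(\Sigma_L)$. This gives the first inequality in \eqref{eq:blow}.

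For the second, suppose that $n_t(x,L,W+\delta)\ge d$ along a sequence. Take bases $f_1^t,\dots,f_d^t$ of the corresponding spaces that are orthonormal in the weighted $L^2$-space. Then $e^{-r_t}\dbar f_j^t$ is bounded in $L^2$, so $\dbar f_j^t$ is bounded in $L^{3/2}$. By the Calder\'on--Zygmund inequality, $f_j^t$ is bounded in $W_0^{1,3/2}(\Sigma_L)$. Along a subsequence, $f_j^t\to f_j$ in $L^4$ and $e^{-r_t}\dbar f_j^t\to\dbar f_j$ weakly in $L^2$. Extended by zero, $f_j$ has its $\dbar$-derivative in $L^2(\R^2)$, so $f_j\in H_0^1(\Sigma_L)$. The $f_j$ are orthonormal for the limiting weight, and on their span the Rayleigh quotient of the constant field operator is at most $W(x)+\delta$. Theorem \ref{thm:cdv} completes the proof of \eqref{eq:blow}.

\step{Step 2: The lower bound}
Tile the plane by translates of $t^{-1/2}\Sigma_L$ and keep the tiles that lie in $\Omega$. Averaging over the position of the tiling gives
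\[
n_t(\Omega,W)\ge tL^{-2}\int n_t(x,L,W)\dd x,
\]
where we integrate over those $x$ whose square lies in $\Omega$. We apply Fatou's lemma as $t\to\infty$, using \eqref{eq:blow}, and again as $L\to\infty$, using Theorem \ref{thm:cdv}. This proves \eqref{eq:weyl-low}.

\step{Step 3: The neighbourhood of infinity}
By \eqref{eq:ims},
\[
n_t(\R^2,W)\le n_t(D_{2R},W+C_R/t)+n_t(\{|x|>R\},C\gamma)
\]
for large $t$, with $C$ independent of $R$. In the last term we use the coordinate $\zeta=1/z$, which preserves the form of $Q$ and of $\gamma\dd x$. The function $\hat\Phi(\zeta)=\Phi(1/\zeta)+\alpha\log|\zeta|$ is bounded near $0$, and its Laplacian is the image of $\beta$. Multiplying $f$ by $\zeta^k$, with $k=\lceil t\alpha\rceil$, changes the weight to $t\hat\Phi+(k-t\alpha)\log|\zeta|$. This adds a positive atom of mass less than $2\pi$ to the field. The trial functions vanish near $\zeta=0$, so Lemma \ref{lem:crude} applies on $\Sigma_{3/R}$ and gives
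\[
\limsup_{t\to\infty}t^{-1}n_t(\{|x|>R\},C\gamma)\le\frac{\beta_+(\{|x|\ge R/3\})}{2\pi}+CR^{-2}.
\]
The right side tends to zero as $R\to\infty$.

\step{Step 4: The upper bound}
Let $L\ge1$ and $L'=L+\sqrt L$. We apply \eqref{eq:ims} with a partition subordinate to the tiles of Step 2, enlarged to side $t^{-1/2}L'$. The localization error is at most $Ct/L$. Averaging again, we find for large $t$, with $\delta_L=C/L$,
\[
t^{-1}n_t(D_{2R},W+C_R/t)\le L^{-2}\int_{D_{3R}}n_t(x,L',W+\delta_L)\dd x .
\]
Let $m_t(x)=\frac t{2\pi}\beta_+(x+t^{-1/2}\Sigma_{L'})$. By Lemma \ref{lem:crude}, $n_t(x,L',W+\delta_L)-m_t(x)$ is bounded above, uniformly in $x$ and $t$. Furthermore,
\[
m_t\to\frac{L'^2}{2\pi}(\beta_a)_+\quad\text{a.e.},\qquad\limsup_{t\to\infty}\int_{D_{3R}}m_t\dd x\le\frac{L'^2}{2\pi}\beta_+(\overline{D_{3R}}).
\]
The reverse Fatou lemma, applied to $n_t-m_t$, and \eqref{eq:blow} now give
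\[
\limsup_{t\to\infty}t^{-1}n_t(D_{2R},W+C_R/t)\le\frac{L'^2}{L^2}\Big(\int_{D_{3R}}\Lambda(\beta_a,W+\delta_L+0)\dd x+\frac{\beta_s(\R^2)}{2\pi}\Big).
\]
Letting $L\to\infty$ and then $R\to\infty$ proves \eqref{eq:weyl-up}.
\end{proof}

\subsection{Obstacle problems}\label{sec:obstacle}

We need a version of \eqref{eq:obstacle} in which some constraints are replaced by a penalty. The data are constants $\ell\le0$ and $\eta>0$, a field $b$ with $|b|\lesssim\gamma$, and measurable functions $g:\R^2\to[\ell,\infty]$ and $a:\R^2\to(0,\infty]$. We assume that $g$ is bounded on a set of positive measure. A function $w\in H^1(\Cs)$ is \emph{admissible} if $\ell\le w\le g$ a.e. Among these functions we minimize
\begin{equation}\label{eq:pen}
\int\Big(\frac12|\nabla w|^2-bw+\frac1{2\eta}(w-a)_+^2\gamma\Big)\dd x .
\end{equation}
Problem \eqref{eq:obstacle} is a special case, with $a\equiv\infty$. The functional is convex, and it is coercive on the admissible set by Poincar\'e's inequality. So a minimizer $w$ exists. With $\nu=b+\Delta w$ and $p=\eta^{-1}(w-a)_+\gamma$, it satisfies
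\begin{equation}\label{eq:vi}
\langle\nu-p,v-w\rangle\le0\qquad\text{for all admissible }v .
\end{equation}

\begin{lemma}\label{lem:obst}
\begin{enumerate}
\item[(i)] $\nu$ is a finite measure without atoms, and $\nu-p\ge b\one_{\{w=\ell\}}$.
\item[(ii)] $w$ has a bounded, upper semicontinuous representative, for which every point is a Lebesgue point. For this representative, $\langle\nu,\chi\zeta(w)\rangle=\int\chi\zeta(w)\dd\nu$ whenever $\chi\in C^\infty(\Cs)$ and $\zeta\in C^\infty(\R)$.
\item[(iii)] If $b+\Delta u_0>0$ and $g\ge-1$, then $w\ge u_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be smooth and $\zeta_j=\min\{j(w-\ell),1\}$. The function $w-\delta\chi\zeta_j$ is admissible for small $\delta>0$, so $\langle\nu-p,\chi\zeta_j\rangle\ge0$. Therefore
\[
\langle\nu-p,\chi\rangle\ge\langle\nu-p,\chi(1-\zeta_j)\rangle\ge\int(1-\zeta_j)\big((b-p)\chi-\nabla w\cdot\nabla\chi\big)\dd x ,
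\]
where we dropped the non-negative term $\int\chi\nabla w\cdot\nabla\zeta_j\dd x$. On $\{w=\ell\}$ we have $p=0$ and $\nabla w=0$ a.e. Letting $j\to\infty$ gives the inequality in (i).

In particular $\Delta w\ge-C\gamma$, so $w$ is locally the sum of a subharmonic and a smooth function. Since $w\ge\ell$ and $\Cs$ is compact, this gives the first part of (ii) and the absence of atoms. Mollifications of $\chi\zeta(w)$ converge to it in $H^1$, and boundedly at every point. This gives the second part of (ii).

For (iii), put $v=(u_0-w)_+$. Then $w+v$ is admissible and $pv=0$. Hence \eqref{eq:vi} gives $0\ge\langle b+\Delta u_0,v\rangle+\|\nabla v\|_2^2$, and so $v=0$.
\end{proof}

We always use the representative from (ii). We also fix a smooth function $\theta:\R\to[0,1]$ with $\theta=1$ on $(-\infty,0]$ and $\theta=0$ on $[\sigma/2,\infty)$. For $\sigma=\infty$ we take $\theta\equiv1$.

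\begin{lemma}\label{lem:mu}
Let $w$ solve \eqref{eq:obstacle}, and let $\nu=B+\Delta w$ and $\mu=\mu[B]$.
\begin{enumerate}
\item[(i)] $\mu$ does not depend on the choice of the minimizer.
\item[(ii)] $\nu_-=B_-\one_{\{w=-\tau\}}\dd x$ and $\mu=\theta(w)\nu_+$. The measure $\mu$ is supported in $K$.
\item[(iii)] $\mu$ has no atoms, and it is absolutely continuous in every open set where $V\ne0$ a.e.
\item[(iv)] For $\tau\ge\tau_0$, $\mu$ is independent of $\tau$. In this range, $\mu=0$ if $\alpha\le0$, and $\nu\ge0$ if $\alpha>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two minimizers differ by a constant. If this constant is non-zero, their midpoint stays at a positive distance from all the obstacles, and then $\nu=0$.

(ii) The formula for $\nu_-$ follows from Lemma \ref{lem:obst}(i) and Theorem \ref{thm:apr}. For $\zeta\in C_c^\infty((0,\sigma))$ and smooth $\chi$, both functions $w\pm\delta\chi\zeta(w)$ are admissible for small $\delta$. So $\nu$ does not charge $\{0<w<\sigma\}$, and $\mu=\theta(w)\nu_+$. If $\chi\ge0$ is supported off $K$, then $w+\delta\chi\theta(w)$ is admissible. Hence $\theta(w)\nu\le0$ off $K$.

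(iii) Atoms are excluded by Lemma \ref{lem:obst}(i). In an open set where $V\ne0$ a.e., the upper obstacle is the constant $0$. The proof of Lemma \ref{lem:obst}(i), with the signs reversed, gives $\nu\le B\one_{\{w=0\}}$ there.

(iv) Let $\alpha>0$. By Lemma \ref{lem:obst}(iii), $w\ge u_0\ge-\tau_0$, so $w$ is also a minimizer for $\tau_0$. Taking $\tau>\tau_0$ shows that $\nu\ge0$. Now let $\alpha\le0$. The function $u=u_0+\tau_0-\tau$ satisfies $-\tau\le u\le-1$. With $v=(w-u)_+$ we have
\[
J(w)-J(\min\{w,u\})=\tfrac12\|\nabla v\|_2^2-2\alpha\int\gamma v\dd x\ge0 .
\]
Thus $\min\{w,u\}\le-1$ is a minimizer, and \eqref{eq:vi} gives $\nu\le0$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $w_\eta$ minimize \eqref{eq:pen} for data $\ell_\eta,g_\eta,a_\eta,b_\eta$, and let $\nu_\eta=b_\eta+\Delta w_\eta$. Suppose that the following hold as $\eta\to0$.
\begin{enumerate}
\item[(a)] $\ell_\eta\to-\tau$ and $|b_\eta-B|\le\eta\gamma$. The $g_\eta$ are uniformly bounded on a fixed set of positive measure.
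\item[(b)] $\min\{g_\eta,a_\eta\}$ tends to $0$ on $S$ and to $\sigma$ off $S$.
\item[(c)] There are admissible $v_\eta\le a_\eta$ that converge in $H^1(\Cs)$ to a solution of \eqref{eq:obstacle}.
\end{enumerate}
Then, along a sequence $\eta\to0$, $w_\eta$ converges a.e.\ to a solution $w$ of \eqref{eq:obstacle}, and
\[
\langle\nu_\eta,\chi\theta(w_\eta)\rangle\to\int\chi\theta(w)\dd\nu\qquad\text{for all }\chi\in C^\infty(\Cs).
\]
\end{lemma}

\begin{proof}
Comparison with $v_\eta$ shows that $w_\eta$ is bounded in $H^1(\Cs)$, that $\int(w_\eta-a_\eta)_+^2\gamma\dd x\lesssim\eta$, and that $\limsup J(w_\eta)\le\min J$. Along a sequence, $w_\eta\to w$ weakly in $H^1$ and a.e., and $(w_\eta-a_\eta)_+\to0$ a.e. By (b), $w$ satisfies the constraints of \eqref{eq:obstacle}. By lower semicontinuity, $w$ is a minimizer and $J(w_\eta)\to J(w)$. So the convergence is strong in $H^1$. Then also $\chi\theta(w_\eta)\to\chi\theta(w)$ in $H^1$, and the claim follows from Lemma \ref{lem:obst}(ii).
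\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Let $N^-$ be the number of eigenvalues of $P_-(tA)-\eps V$ below $-E$. It is the maximal dimension of a subspace on which the form $q$ from \eqref{eq:form} is negative. With $\mu=\mu[B]$, we shall prove
\begin{align}
\limsup_{t\to\infty}\frac{N^-}t&\le\frac{\mu(K_+)}{2\pi}+\int\Lambda_1(B,\kappa V+0)\dd x,\label{eq:U}\\
\liminf_{t\to\infty}\frac{N^-}t&\ge\frac{\mu(K_+\setminus K_-)}{2\pi}+\int\Lambda_1(B,\kappa V)\dd x.\label{eq:L}
\end{align}
The function $\Lambda_1$ is even in $B$. Adding the same bounds for $-B$ therefore gives Theorem \ref{thm:main}.

If $\tau<\infty$, then $\eps=e^{-2\tau t+o(t)}$. If $\kappa>0$, then $\tau=0$. Both proofs use the weight $\Phi=\varphi+w_\eta$ for a suitable minimizer $w_\eta$ of \eqref{eq:pen}, and the identity
\begin{equation}\label{eq:gauge}
e^{-2t\varphi}=e^{2tw_\eta}e^{-2t\Phi}.
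\end{equation}

\subsection{Upper bound - Proof of \eqref{eq:U}}\mbox{}

\step{Step 1: Preliminaries}
At a fixed ratio $E/\eps$, the number $N^-$ is non-decreasing in $\eps$, because $P_-\ge0$. If $\tau=\infty$, we may therefore replace $\eps$ by $e^{-2\tau_0t}$. So we assume $\tau<\infty$.

\step{Step 2: Choice of the weight}
Let $\eta>0$ be small, with $\eta<\tau$ if $\tau>0$. Let $w_\eta$ minimize \eqref{eq:pen} for $b=B$ and
\[
\ell=\min\{0,\eta-\tau\},\qquad
g=\begin{cases}0&\text{on }S_+,\\ \infty&\text{elsewhere},\end{cases}\qquad
a=\begin{cases}2\eta&\text{on }\{V<-\eta\gamma\},\\ \sigma+2\eta&\text{elsewhere}.\end{cases}
\]
Lemma \ref{lem:stab} applies with $v_\eta=\max\{w,\ell\}$, where $w$ solves \eqref{eq:obstacle}. Put $\Phi=\varphi+w_\eta$, $\beta=\nu_\eta=B+\Delta w_\eta$ and $Z=\{p>0\}=\{w_\eta>a\}$.

The measure $(\beta-p)_+$ is carried by $K_+\cap\{w_\eta\le0\}$. Indeed, \eqref{eq:vi} applies to $w_\eta+\chi$ if $\chi\ge0$ is smooth and supported off $K_+$. It also applies to $w_\eta\pm\delta\chi\zeta(w_\eta)$ for every smooth $\chi$, every $\zeta\in C_c^\infty((0,\infty))$ and small $\delta$.

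\step{Step 3: Reduction to the Weyl law}
Since $w_\eta\ge\ell$, identity \eqref{eq:gauge} gives
\[
e^{-2t\ell}q[f]\ge Q_{t\Phi}[f]-\int U_t|f|^2e^{-2t\Phi}\dd x,\qquad U_t=e^{2t(w_\eta-\ell)}(\eps V-E).
\]
On $S_+$ we have $w_\eta\le0$ a.e., so $U_t\le e^{-2t\ell}\eps V$. Here $e^{-2t\ell}\eps/t\to\kappa$, both when $\tau=0$ and when $\tau>0$. Off $S_+$ we have $U_t\le0$.

At almost every point of $Z$, either $V<-\eta\gamma$ and $w_\eta>2\eta$, or $V\le0$ and $w_\eta>\sigma+2\eta$. The second case occurs only for $\sigma<\infty$. Since $-\ell\ge\tau-\eta$, both cases give $U_t\le-\eta\gamma e^{2t\eta+o(t)}$, uniformly on $Z$.

Hence, for every $\delta>0$ and large $t$, we have $U_t\le tW$, where $W=-\gamma$ on $Z$ and $W=\kappa V_++\delta\gamma$ off $Z$. Thus $N^-\le n_t(\R^2,W)$. We apply \eqref{eq:weyl-up} and let $\delta\to0$. This yields
\[
\limsup_{t\to\infty}\frac{N^-}t\le\frac1{2\pi}\Big(\int_{\R^2\setminus Z}(\beta_a)_+\dd x+\beta_s(\R^2)\Big)+\int\Lambda_1(\beta_a,\kappa V+0)\dd x .
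\]
The last integrand vanishes unless $\kappa>0$ and $x\in S_+$. In that case $\ell=0$, so $w_\eta=0$ a.e.\ on $S_+$, and $\beta_a=B$ there by Theorem \ref{thm:apr}. The expression in parentheses is at most $(\beta-p)_+(\Cs)$, since $p=0$ off $Z$.

\step{Step 4: Passing to the limit}
Let $\chi\in C^\infty(\Cs)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $K_+$. By Lemma \ref{lem:obst}(i), $(\beta-p)_+\le\beta+B_-\one_{\{w_\eta=\ell\}}$. Together with Step 2, this gives
\[
(\beta-p)_+(\Cs)=\int\chi\theta(w_\eta)\dd(\beta-p)_+\le\langle\nu_\eta,\chi\theta(w_\eta)\rangle+\int_{\{w_\eta=\ell\}}\chi B_-\dd x .
\]
Let $\eta\to0$ along the sequence from Lemma \ref{lem:stab}. By the reverse Fatou lemma and Lemma \ref{lem:mu}(ii), the upper limit of the right side is at most
\[
\int\chi\theta(w)\dd\nu+\int_{\{w=-\tau\}}\chi B_-\dd x=\int\chi\dd\mu .
\]
Letting $\chi$ decrease to $\one_{K_+}$ proves \eqref{eq:U}.\qed

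\subsection{Lower bound - Proof of \eqref{eq:L}}\mbox{}

\step{Step 1: Preliminaries}
If $\tau=\infty$ and $\alpha\le0$, then $\mu=0$ and $\kappa=0$, and there is nothing to prove. If $\tau=\infty$ and $\alpha>0$, we use $\tau_0$ in place of $\tau$ in the obstacle problems below, but we leave $\eps$ unchanged. We call this the \emph{weak case}.

We may assume $\sigma<\infty$. Indeed, a solution of \eqref{eq:obstacle} for $\sigma=\infty$ is bounded, so it is also a solution for a large finite $\sigma$. Raising $E$ to $\eps e^{-2\sigma t}$ can only decrease $N^-$.

If $\kappa=0$, put $F_0=\emptyset$. If $\kappa>0$, then $w=0$ a.e.\ on $S_+$, so $\mu_a=B_+$ there by Theorem \ref{thm:apr}. In this case, let $F_0\subset S_+$ be any compact set with $\mu_s(F_0)=0$. Such sets exhaust $S_+$ up to a null set. In both cases,
\begin{equation}\label{eq:F0}
\mu(F_0)=\int_{F_0}B_+\dd x .
\end{equation}

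\step{Step 2: Choice of the weight}
Let $0<\eta<\min\{\sigma/4,1/2\}$, with $\eta<2\alpha$ in the weak case. Let $w_\eta$ minimize \eqref{eq:pen} for $b=B-\eta\gamma$ and
\[
\ell=-\tau-3\eta,\qquad
g=\begin{cases}-2\eta&\text{on }S_-\cup F_0,\\ \sigma-\eta&\text{elsewhere},\end{cases}\qquad
a=\begin{cases}\eta&\text{on }\{V>\eta\gamma\},\\ \infty&\text{elsewhere}.\end{cases}
\]
Lemma \ref{lem:stab} applies with $v_\eta=w-3\eta$. Put $\Phi=\varphi+w_\eta$, $\beta=B+\Delta w_\eta=\nu_\eta+\eta\gamma$ and $\Omega=\{x\in\R^2:w_\eta(x)>\ell\}$. By Lemma \ref{lem:obst}(i),
\begin{equation}\label{eq:pos}
\beta\ge p+\eta\gamma\qquad\text{on }\Omega .
\end{equation}

Fix $\chi\in C_c^\infty(\R^2\setminus(K_-\cup F_0))$ with $0\le\chi\le1$, and let $Y=\{p>0\}\cap\operatorname{supp}\chi$. This is a bounded subset of $\Omega$ on which $w_\eta>\eta$ and $V>\eta\gamma$. The function $w_\eta+\delta\chi\theta(w_\eta)$ is admissible for small $\delta>0$. So \eqref{eq:vi} and \eqref{eq:pos} give
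\begin{equation}\label{eq:Y}
\langle\nu_\eta,\chi\theta(w_\eta)\rangle\le\int_Yp\dd x\le\int_Y\beta_a\dd x .
\end{equation}

\step{Step 3: Cutoff functions}
The function $w_\eta$ need not be continuous, but it is regular near its lower obstacle. To see this, let $\zeta$ be smooth, concave and non-decreasing, with $\zeta(s)=s$ for $s\le-9\eta/4$ and $\zeta$ constant for $s\ge-17\eta/8$. For smooth $\psi\ge0$, the function $w_\eta+\delta\psi\zeta'(w_\eta)$ is admissible for small $\delta>0$, and $p\zeta'(w_\eta)=0$. Hence $\langle\nu_\eta,\psi\zeta'(w_\eta)\rangle\le0$, and
\[
\langle\Delta\zeta(w_\eta),\psi\rangle=\langle\nu_\eta-b,\psi\zeta'(w_\eta)\rangle+\int\psi\zeta''(w_\eta)|\nabla w_\eta|^2\dd x\le C\int\gamma\psi\dd x .
\]
So $\zeta(w_\eta)$ is locally a superharmonic plus a smooth function. Every point is a Lebesgue point, so $\zeta(w_\eta)$ is lower semicontinuous. It is also upper semicontinuous, and hence continuous on $\Cs$. In particular, $\Omega$ is open. On the open set $\{w_\eta<-9\eta/4\}$ we have $|\Delta w_\eta|\lesssim\gamma$, so $w_\eta$ is $C^1$ there.

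Let $\Theta:\R\to[0,1]$ be smooth, with $\Theta=0$ on $(-\infty,\ell+\eta/4]$ and $\Theta=1$ on $[\ell+\eta/2,\infty)$. Since $\ell+\eta/2<-9\eta/4$, the function $\Theta(w_\eta)$ belongs to $C^1(\Cs)$. It vanishes near $\R^2\setminus\Omega$ and equals $1$ on $Y$. In the weak case, Lemma \ref{lem:obst}(iii) gives $w_\eta\ge-\tau_0$, so $\Omega=\R^2$ and $\Theta(w_\eta)\equiv1$.

If $\kappa>0$, we need a second cutoff. The set $O=\{x\in\R^2:w_\eta(x)<-\eta\}$ is open and contains almost all of $F_0$. Let $G$ be a bounded open set with $\overline G\subset O$. Choose $\xi$ with $0\le\xi\le1$, $\xi=0$ on $G$ and $1-\xi\in C_c^\infty(O)$. Then $\xi=1$ on $Y$. If $\kappa=0$, we put $\xi\equiv1$ and $G=\emptyset$.

\step{Step 4: Holomorphic trial functions}
In this step and the next, $\|\cdot\|_X$ is the norm of $L^2(X,e^{-2t\Phi})$. Let $\Omega'$ be a bounded open set with $Y\subset\Omega'\subset\Omega$, and let $\delta=\frac18\eta\inf_{\Omega'}\gamma$. We apply \eqref{eq:weyl-low} on $\Omega'$ with $W=\delta(2\cdot\one_Y-1)\one_{\Omega'}$. This gives a space of functions $f_0\in C_c^\infty(\Omega')$, of dimension at least $\frac t{2\pi}\int_Y\beta_a\dd x-o(t)$, on which
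\[
Q_{t\Phi}[f_0]\le\delta t\|f_0\|_\Omega^2,\qquad\|f_0\|_Y^2\ge\tfrac12\|f_0\|_\Omega^2 .
\]
Let $f$ be the orthogonal projection of $f_0$ onto the holomorphic functions in $L^2(\Omega,e^{-2t\Phi})$. By \eqref{eq:pos} and Theorem \ref{thm:hor}, $\|f_0-f\|_\Omega\le\frac14\|f_0\|_\Omega$. Therefore
\begin{equation}\label{eq:conc}
\|f\|_Y\ge\tfrac13\|f_0\|_\Omega\ge\tfrac13\|f\|_\Omega .
\end{equation}
The functions $F=\xi\,\Theta(w_\eta)f$, extended by zero, lie in the form domain because $w_\eta$ is bounded. By \eqref{eq:conc}, the linear map $f_0\mapsto F$ is injective.

\step{Step 5: The energy of the trial functions}
We estimate the terms of $q[F]$ by means of \eqref{eq:gauge}. Since $f$ is holomorphic, $\dbar F=f\,\dbar(\xi\Theta(w_\eta))$. Where $\nabla\Theta(w_\eta)\ne0$, we have $w_\eta\le-\tau-2\eta$. Where $\nabla\xi\ne0$, we have $w_\eta<-\eta$ and $\tau=0$. In the weak case, $\dbar F=0$. So in all cases
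\[
Q_{t\varphi}[F]\le\eps e^{-2t\eta+o(t)}\|f\|_\Omega^2 .
\]
Next, $w_\eta\le-2\eta$ a.e.\ on $S_-$, and $w_\eta\le\sigma-\eta$ everywhere. Since $E=\eps e^{-2\sigma t+o(t)}$,
\[
\int(\eps V_-+E)|F|^2e^{-2t\varphi}\dd x\le\eps e^{-2t\eta+o(t)}\|f\|_\Omega^2 .
\]
On $Y$ we have $F=f$, $w_\eta>\eta$ and $V\ge c$. By \eqref{eq:conc},
\[
\int\eps V_+|F|^2e^{-2t\varphi}\dd x\ge c\,\eps e^{2t\eta}\|f\|_\Omega^2 .
\]
These bounds are uniform in $f$. Hence, for large $t$, $q[F]<0$ for all non-zero trial functions $F$.

\step{Step 6: Higher Landau levels and conclusion}
If $\kappa>0$, then for every $\delta'>0$ we have $\eps V-E\ge t(\kappa V-\delta'\gamma)$ on $G$ for large $t$. We apply \eqref{eq:weyl-low} on $G$ with the original weight $\varphi$, and let $\delta'\to0$. This gives a subspace of $C_c^\infty(G)$, of dimension at least $t\int_G\Lambda(B,\kappa V)\dd x-o(t)$, on which $q$ is negative. The functions $F$ vanish on $G$, so the two spaces are $q$-orthogonal and their dimensions add. Letting $G$ increase to $O$ and using \eqref{eq:Y}, we obtain
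\[
\liminf_{t\to\infty}\frac{N^-}t\ge\frac1{2\pi}\langle\nu_\eta,\chi\theta(w_\eta)\rangle+\int_{F_0}\Lambda(B,\kappa V)\dd x .
\]
For $\kappa=0$, the same bound holds with $F_0=\emptyset$.

Now let $\eta\to0$ along the sequence from Lemma \ref{lem:stab}, and then take the supremum over $\chi$. The positive part of $\theta(w)\nu$ is $\mu$, so the first term on the right becomes $\mu(\R^2\setminus(K_-\cup F_0))/2\pi$. Since $\mu$ is supported in $K$ and has no atom at infinity, \eqref{eq:F0} gives
\[
\liminf_{t\to\infty}\frac{N^-}t\ge\frac{\mu(K_+\setminus K_-)}{2\pi}+\int_{F_0}\Lambda_1(B,\kappa V)\dd x .
\]
For $\kappa>0$, we finally let $F_0$ exhaust $S_+$. This proves \eqref{eq:L} and completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Definite signs - Proof of Corollaries \ref{cor:V} and \ref{cor:B}}

In both corollaries $\sigma=\infty$ and $\kappa=0$. By Lemma \ref{lem:mu}(ii), $\mu[B]=\nu_+$.

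Let $V\ge0$. Then $K=K_+$ and $K_-=\emptyset$. Since $\nu(\Cs)=2\pi\alpha$, Lemma \ref{lem:mu}(ii) gives
\[
\mu[B](K_+)=2\pi\alpha+\int_{\{w=-\tau\}}B_-\dd x .
\]
Adding the same identity for $-B$ gives the formula of Corollary \ref{cor:V}. Its last assertion follows from Lemma \ref{lem:mu}(iv).

Now let $B\ge0$. For the field $-B$, the constant $-\tau$ is a minimizer, so $\mu[-B]=0$. For the field $B$, we have $J(v_+)\le J(v)$ for all $v$. Let $w$ minimize $J$ over the space $H_0$ of functions in $H^1(\Cs)$ that vanish a.e.\ on $K$. Then $w\ge0$, and $w$ solves \eqref{eq:obstacle} for every $\tau$. The measure $\nu$ is non-negative by Lemma \ref{lem:obst}(i), and it annihilates $H_0$.

For $\chi\in C^\infty(\Cs)$, put $\tilde\chi(y)=\int\chi\dd\omega(y,\cdot)$. Since $K$ is Lipschitz, $\tilde\chi$ is the variational solution of the Dirichlet problem in $\Cs\setminus K$. Thus $\chi-\tilde\chi\in H_0$ and $\int\nabla w\cdot\nabla\tilde\chi\dd x=0$. It follows that $\langle\nu,\chi\rangle=\langle\nu,\tilde\chi\rangle=\int B\tilde\chi\dd y$, that is,
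\[
\mu_{\tau,\infty}=\int B(y)\,\omega(y,\cdot)\dd y\qquad\text{for all }\tau\in[0,\infty].
\]
By Lemma \ref{lem:mu}(iii), this measure does not charge $K_+\cap K_-$. Every sequence $t\to\infty$ has a subsequence along which $(\log\eps)_-/2t$ converges in $[0,\infty]$. So Corollary \ref{cor:B} follows from \eqref{eq:law}.\qed

\appendix

\section{Radial fields}

Suppose that $B$ is radial, that $K=\overline{D_R}$, and that $V\ne0$ a.e.\ in $K$. We compute $\mu_{0,\infty}$, which governs the count at fixed coupling. The function $\varphi$ is radial, and $r\varphi'(r)$ is the normalized flux through $D_r$. Its logarithmic means outside the disc are
\[
m(r)=\frac{\varphi(r)-\varphi(R)}{\log(r/R)},\qquad r>R .
\]

Let $\Phi=\varphi$ on $K$. Outside $K$, let $\Phi$ be the least concave majorant of $\varphi$, regarded as a function of $\log r\in[\log R,\infty)$. Then $w=\Phi-\varphi$ is non-negative and bounded, belongs to $H^1(\Cs)$ and vanishes on $K$. Outside $K$, the measure $\Delta\Phi$ is non-positive and is carried by $\{w=0\}$. Hence $w$ satisfies \eqref{eq:vi} and solves \eqref{eq:obstacle} for $\tau=0$ and $\sigma=\infty$.

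At $r=R$, the slope of $\Phi$ with respect to $\log r$ jumps from $R\varphi'(R)$ to $\sup m$. For the field $-B$, the jump is $R\varphi'(R)-\inf m$. With $\mathrm d\vartheta$ the angular measure on $\partial K$, we find
\[
\mu_{0,\infty}=|B|\one_K\dd x+(\sup m-\inf m)\dd\vartheta .
\]
Assume that $K_+\cap K_-$ has zero area and meets $\partial K$ in a set of zero length. Let $l\in[0,1]$ be the fraction of the circle $\partial K$ that belongs to $K_+$. Theorem \ref{thm:main} then gives, for every fixed $\eps>0$,
\[
\lim_{t\to\infty}\frac{N(t,\eps,0)}t=\frac1{2\pi}\int_{K_+}|B|\dd x+l\,(\sup m-\inf m).
\]

For example, let $V\ge0$, and let $B\not\equiv0$ vanish on $K$ and have zero flux. For smooth $B$ of compact support, there are exactly two weakly coupled eigenvalues \cite{B}, and the Weyl formula \eqref{eq:local} predicts $o(t)$ eigenvalues at fixed coupling. The true number is $t(\sup m-\inf m)+o(t)$, and $\sup m-\inf m>0$.

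\begin{thebibliography}{99}

\bibitem{AC} Y. Aharonov, A. Casher, \emph{Ground state of a spin-1/2 charged particle in a two-dimensional magnetic field}, Phys. Rev. A 19 (1979), 2461--2462.

\bibitem{APR} L. Ambrosio, A. C. Ponce, R. Rodiac, \emph{Critical weak-$L^p$ differentiability of singular integrals}, Rev. Mat. Iberoam. 36 (2020), 2033--2072.

\bibitem{BEL} A. A. Balinsky, W. D. Evans, R. T. Lewis, \emph{Semi-classical asymptotics for the counting functions and Riesz means of Pauli and Dirac operators with large magnetic fields}, arXiv:math-ph/9911013.

\bibitem{B} M. Baur, \emph{Weak coupling asymptotics for the Pauli operator in two dimensions}, arXiv:2409.17787.

\bibitem{BK} M. Baur, H. Kova\v{r}\'ik, \emph{Cwikel--Lieb--Rozenblum type estimates for the Pauli and magnetic Schr\"odinger operator in dimension two}, arXiv:2505.00428.

\bibitem{Be} R. J. Berman, \emph{Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. 131 (2009), 1485--1524.

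\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{L'asymptotique de Weyl pour les bouteilles magn\'etiques}, Comm. Math. Phys. 105 (1986), 327--335.

\bibitem{D} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier 35 (1985), 189--229.

\bibitem{E} D. M. Elton, \emph{Approximate zero modes for the Pauli operator on a region}, arXiv:1408.3678.

\bibitem{ES} L. Erd\H{o}s, J. P. Solovej, \emph{Semiclassical eigenvalue estimates for the Pauli operator with strong non-homogeneous magnetic fields. II}, Comm. Math. Phys. 188 (1997), 599--656.

\bibitem{F} S. Finski, \emph{Small eigenvalues of Toeplitz operators, Lebesgue envelopes and Mabuchi geometry}, arXiv:2502.01554.

\bibitem{FoK} S. Fournais, A. Kachmar, \emph{Counting eigenvalues below the lowest Landau level}, preprint (2024).

\bibitem{FK} R. L. Frank, H. Kova\v{r}\'ik, \emph{Lieb--Thirring inequality for the 2D Pauli operator}, arXiv:2404.09926.

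\bibitem{FMV} R. L. Frank, S. Morozov, S. Vugalter, \emph{Weakly coupled bound states of Pauli operators}, arXiv:0903.5333.

\bibitem{HSV} M. Hitrik, J. Sj\"ostrand, M. Vogel, \emph{Weyl laws for exponentially small singular values of the $\dbar$ operator}, arXiv:2505.07292.

\bibitem{H} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem{K} H. Kova\v{r}\'ik, \emph{Spectral properties and time decay of the wave functions of Pauli and Dirac operators in dimension two}, arXiv:2103.08262.

\bibitem{LSY} E. H. Lieb, J. P. Solovej, J. Yngvason, \emph{Ground states of large quantum dots in magnetic fields}, Phys. Rev. B 51 (1995), 10646--10665.

\bibitem{PR} A. Pushnitski, G. Rozenblum, \emph{On the spectrum of Bargmann--Toeplitz operators with symbols of a variable sign}, arXiv:0912.4486.

\bibitem{R} G. D. Raikov, \emph{Eigenvalue asymptotics for the Pauli operator in strong non-constant magnetic fields}, Ann. Inst. Fourier 49 (1999), 1603--1636.

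\bibitem{S} A. V. Sobolev, \emph{Quasi-classical asymptotics for the Pauli operator}, Comm. Math. Phys. 194 (1998), 109--134.

\bibitem{W} T. Weidl, \emph{Remarks on virtual bound states for semi-bounded operators}, Comm. Partial Differential Equations 24 (1999), 25--60.

\end{thebibliography}

\end{document}
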